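\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{redrule}{Reduction Rule}[section]
\newtheorem{marking}{Marking Scheme}[section]

\newcommand{\cc}{\mathrm{cc}}
\newcommand{\spc}{\mathrm{sc}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\CLC}{\textsc{Clique Contraction}}
\newcommand{\SPC}{\textsc{Split Contraction}}
\newcommand{\CHC}{\textsc{Chordal Contraction}}

\title{Contraction to Classes of Chordal Graphs:\\ Short Proofs via the Hadwiger Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
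In \textsc{$\mathcal F$-Contraction} one has to turn a graph into a member of the class $\mathcal F$ by contracting at most $k$ edges. We give short proofs of the results of Gunda, Jain, Lokshtanov, Saurabh and Tale on the parameterized approximability of this problem.
\begin{itemize}
\item \CLC{} has a time efficient $(1+\epsilon)$-approximate kernel with $\OO(k^{\lceil 1/\epsilon\rceil+1})$ vertices.
\item \SPC{} has a $(2+\epsilon)$-approximate polynomial kernel, whose exponent we lower from $\OO(1/\epsilon^2)$ to $\OO(1/\epsilon)$. An \FPT-approximation with ratio below $5/4$ would give a constant-factor \FPT-approximation for \textsc{Densest-$k$-Subgraph} on graphs containing a $k$-clique.
\item \CHC{} has no \FPT-approximation with a ratio that is a computable function of $k$, unless $\FPT=\textsf{W[1]}$.
\end{itemize}
The original analysis of the kernels reroutes an optimal solution around the deleted vertices, case by case. We replace this by one fact: the number of vertices minus the Hadwiger number does not increase when a vertex is deleted.
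\end{abstract}

\section{Introduction}

A graph modification problem asks for a few local changes that bring a graph into a prescribed class. Here the permitted change is the contraction of an edge.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textsc{$\mathcal F$-Contraction}\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A graph $G$ and a positive integer $k$.\\
\textbf{Question:} Is there a set $F$ of at most $k$ edges with $G/F\in\mathcal F$?}}
\medskip

Exact algorithms meet obstacles already for simple classes of chordal graphs. \CLC{} is \FPT{} but has no polynomial kernel unless $\textsf{NP}\subseteq\textsf{coNP/poly}$~\cite{CG13}, \SPC{} is \textsf{W[1]}-hard~\cite{ALSZ17}, and \CHC{} is \textsf{W[2]}-hard~\cite{CG13,LMS13}. Gunda, Jain, Lokshtanov, Saurabh and Tale~\cite{GJLST} studied how far approximation gets around these obstacles. Their leading result is an approximate kernelization scheme for \CLC. We give a simpler proof of it, and then of their three other theorems. Numbered statements of~\cite{GJLST} refer to the arXiv version.

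\paragraph{Our Results and Methods.}
An $\alpha$-approximate kernel shrinks an instance, in polynomial time, to a size bounded in terms of $k$, and loses at most a factor $\alpha$ in the quality of solutions. Section~\ref{sec:prelim} has the definitions.

\begin{restatable}{theorem}{thmclique}\label{thm:clique}
Let $\epsilon>0$ and $d=\lceil 1/\epsilon\rceil$. Then \CLC{} has a time efficient $(1+\epsilon)$-approximate kernel with $\OO(k^{d+1})$ vertices.
\end{restatable}

\paragraph{Overview of the proof of Theorem~\ref{thm:clique}.}
The reduced graph is the one from~\cite{GJLST}: find a clique that misses at most $4k$ vertices, mark some of its vertices, and delete the rest of it. The longest step in~\cite{GJLST} is Lemma~3.4, which shows that the optimum does not go up. It transforms an optimal solution step by step, distinguishing three kinds of witness sets and finding marked substitutes for deleted vertices. No such transformation is needed. The optimum of a connected graph $G$ is $|V(G)|-h(G)$, where $h$ is the Hadwiger number, and deleting a vertex lowers $h$ by at most one. So the optimum does not go up in \emph{any} connected induced subgraph. The same formula lifts solutions: discard the large witness sets, add the deleted vertices as singletons, and count the sets.

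\begin{restatable}{theorem}{thmsplit}\label{thm:split}
Let $\epsilon>0$ and let $d>2/\epsilon$ be an integer. Then \SPC{} has a $(2+\epsilon)$-approximate kernel with $\OO(k^{2d+1})$ vertices, and a $(2+\epsilon)$-\FPT-approximation algorithm.
\end{restatable}

The kernel in~\cite{GJLST} has $\OO(k^{d^2+d+1})$ vertices.

\begin{restatable}{theorem}{thmhard}\label{thm:hard}
Suppose that \SPC{} has a $(\frac54-\delta)$-\FPT-approximation algorithm, where $0<\delta\le\frac14$. Then, given an integer $q$ and an $n$-vertex graph containing a $q$-clique, one can find $q$ vertices spanning at least $\frac{\delta^3}{8}\binom q2$ edges in time $f(q)n^{\OO(1)}$. In particular, \textsf{Gap-ETH} excludes a $(\frac54-\delta)$-\FPT-approximation algorithm for every $\delta>0$.
\end{restatable}

The last sentence is the form stated in~\cite{GJLST}. Since \textsf{Gap-ETH} implies \textsf{ETH}, the recently announced refutations of \textsf{ETH}~\cite{Ant26,Ope26} would make that sentence vacuous. We make no use of them, and prove the unconditional reduction.

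\paragraph{Overview of the proofs of Theorems~\ref{thm:split} and~\ref{thm:hard}.}
Contracting a connected graph to a split graph amounts to contracting one of its vertex covers to a clique. In an induced subgraph this cover may fall apart, but reconnecting it at most doubles the cost. This replaces the five-case analysis of~\cite[Lemma~4.4]{GJLST}. The kernel trims the independent side and then calls the marking scheme for cliques. For Theorem~\ref{thm:hard} we use the construction of~\cite{GJLST} with fewer pendant vertices. One inequality, \eqref{eq:count} below, takes the place of the accounting functions that are built and repeatedly modified there (Claims~5.4--5.7).

\begin{restatable}{theorem}{thmchordal}\label{thm:chordal}
Unless $\FPT=\textsf{W[1]}$, there is no computable function $\gamma$ for which \CHC{} has a $\gamma(k)$-\FPT-approximation algorithm.
\end{restatable}

\paragraph{Overview of the proof of Theorem~\ref{thm:chordal}.}
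Like~\cite{GJLST}, we adapt the reduction of Lokshtanov, Misra and Saurabh~\cite{LMS13}. We repeat each element gadget so often that one copy stays untouched, so solutions need not be normalized.

\paragraph{Related Work.}
Approximate kernels were introduced by Lokshtanov, Panolan, Ramanujan and Saurabh~\cite{LPRS17}. We know of no proofs of the four theorems besides those of Gunda et al.~\cite{GJLST}. From their paper we take the marking schemes, the distinction between small and large witness sets, the normal form behind Lemma~\ref{lem:cover} (their Observation~2.7), and the gadgets and color coding of Section~\ref{sec:hard}. Our lower bounds start from the same two hardness results as theirs~\cite{CCK17,KLM18}. The correspondence between \CLC{} and the Hadwiger number is well known; Fomin et al.~\cite{FLMSZ20}, for example, use it for lower bounds. Cai and Guo~\cite{CG13b} already approached \SPC{} through \CLC{} on induced subgraphs. The way to connect a vertex cover is standard, see Camby et al.~\cite{CCFS14}. Our contribution is the analysis, chiefly the use of monotonicity in Lemmas~\ref{lem:clique-opt} and~\ref{lem:split-opt} and the count in Lemma~\ref{lem:sound}.

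\paragraph{Guide to the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:clique} contain the whole proof of Theorem~\ref{thm:clique}, which uses no outside result. Sections~\ref{sec:split}, \ref{sec:hard} and~\ref{sec:chordal} prove the other three theorems in order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Theoretic Notation}

Graphs are finite and simple. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them. A set \emph{spans} the edges with both ends in it, and is a \emph{vertex cover} if it meets every edge. A graph is \emph{chordal} if it has no induced cycle of length at least four. It is \emph{split} if its vertices can be partitioned into a clique and an independent set. The split graphs are the graphs with no induced $2K_2$, $C_4$ or $C_5$, and a split partition can be found in polynomial time~\cite{Gol04}.

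\subsection{Graph Contraction}

The \emph{witness sets} of $F\subseteq E(G)$ are the vertex sets of the components of $(V(G),F)$. They are the vertices of $G/F$, with adjacency as defined above. There are at least $|V(G)|-|F|$ of them. A vertex is \emph{touched} if it is an end of an edge of $F$. At most $2|F|$ vertices are touched, and every other vertex forms a singleton witness set.

We call $F$ a \emph{clique}, \emph{split} or \emph{chordal solution} if $G/F$ is complete, split or chordal, respectively. The least sizes of a clique solution and of a split solution are denoted by $\cc(G)$ and $\spc(G)$. Only connected graphs have clique solutions, so inputs of \CLC{} are taken to be connected.

A \emph{clique model} in $G$ is a family of disjoint, connected, pairwise adjacent vertex sets. It need not cover $V(G)$. The \emph{Hadwiger number} $h(G)$ is the largest number of sets in a clique model. For every graph, connected or not, put
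\[
\lambda(G)=|V(G)|-h(G).
\]

\begin{observation}\label{obs:grow}
Let $G$ be connected. From a clique model with $r$ sets one can compute in polynomial time a clique solution with at most $|V(G)|-r$ edges. Moreover, $\cc(G)=\lambda(G)$.
\end{observation}
\begin{proof}
If $r=0$, take a spanning tree. Otherwise, as long as some vertex lies in no set, one such vertex has a neighbor in a set, and we add it to that set. At the end, take a spanning tree of each set. This also shows $\cc(G)\le\lambda(G)$. Conversely, the witness sets of a clique solution $F$ form a clique model, so $h(G)\ge|V(G)|-|F|$.
\end{proof}

\begin{observation}\label{obs:mono}
For every graph $G$ and vertex $v$, we have $\lambda(G-v)\le\lambda(G)\le\lambda(G-v)+1$.
\end{observation}
\begin{proof}
At most one set of a clique model contains $v$, so $h(G)-1\le h(G-v)\le h(G)$.
\end{proof}

\subsection{Parameterized Approximation and Lossy Kernelization}

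We use the definitions of~\cite{GJLST,LPRS17}. Fix one of the three problems and let $\opt(G)$ be the least size of a solution. A spanning forest is always a solution. A \emph{$\gamma(k)$-\FPT-approximation algorithm} runs in time $f(k)n^{\OO(1)}$ and, if $\opt(G)\le k$, returns a solution with at most $\gamma(k)\cdot k$ edges.

The \emph{value} of a solution $F$ for $(G,k)$ is $\min\{|F|,k+1\}$, and $\OPT(G,k)=\min\{\opt(G),k+1\}$. A solution is \emph{$\beta$-approximate} if its value is at most $\beta\cdot\OPT(G,k)$. An \emph{$\alpha$-approximate kernel} consists of two polynomial-time algorithms. The first maps $(G,k)$ to an instance whose size and parameter are bounded in terms of $k$. The second, given both instances, lifts any $\beta$-approximate solution of the new instance to an $\alpha\beta$-approximate solution of $(G,k)$. A family of kernels indexed by $\epsilon$ is \emph{time efficient} if the exponents of both running times are independent of $\epsilon$. Constants hidden in size bounds may depend on $\epsilon$.

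An instance is \emph{settled} once we know a solution of optimal value. The kernel then outputs a fixed instance of constant size, and the lifting algorithm returns the known solution. In particular, showing that $\opt(G)>k$ settles $(G,k)$, because all solutions then have value $k+1$.

\begin{observation}\label{obs:ratio}
Let $a,b\ge1$. Suppose that $\opt(G')\le a\cdot\opt(G)$, and that every solution $F'$ of $G'$ with $|F'|\le k$ can be turned in polynomial time into a solution of $G$ with at most $b|F'|$ edges. Then $\beta$-approximate solutions of $(G',k)$ lift to $ab\beta$-approximate solutions of $(G,k)$.
\end{observation}
\begin{proof}
Lift solutions with more than $k$ edges to a spanning forest of $G$. Lifting then multiplies every value by at most $b$, and $\OPT(G',k)\le a\cdot\OPT(G,k)$.
\end{proof}

\section{Lossy Kernel for \CLC}\label{sec:clique}

Let $(G,k)$ be an instance of \CLC.

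\begin{redrule}\label{rr:pairs}
Greedily choose a maximal family of disjoint pairs of non-adjacent vertices. If there are more than $2k$ pairs, declare the instance settled.
\end{redrule}

The rule is correct because a clique solution touches every pair. If the instance is not settled, let $X$ be the union of the pairs. Then $|X|\le4k$, and $K=V(G)\setminus X$ is a clique by maximality. The following scheme and the two lemmas after it use only that $G$ is connected and that $K=V(G)\setminus X$ is a clique.

\begin{marking}\label{mark:clique}
Given positive integers $k$ and $d$, mark vertices of $K$ as follows.
\begin{itemize}
\item[(a)] For each $x\in X$ that has a neighbor in $K$, mark one such neighbor.
\item[(b)] For each $A\subseteq X$ with $0\le|A|\le d$, mark $2k+1$ vertices of $K$ that have no neighbor in $A$, or all such vertices if there are fewer.
\end{itemize}
Let $D$ be the set of unmarked vertices of $K$, and let $G'=G-D$.
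\end{marking}

If $K\ne\emptyset$, then some vertex is marked, because $A=\emptyset$ is allowed.

\begin{lemma}\label{lem:clique-opt}
The graph $G'$ is connected, and $\cc(G')\le\cc(G)$.
\end{lemma}
\begin{proof}
We may assume $K\neq\emptyset$. Every component of $G[X]$ has a neighbor in $K$, and by (a) it has a marked one. The marked vertices form a clique, so $G'$ is connected. Observations~\ref{obs:grow} and~\ref{obs:mono} give $\cc(G')=\lambda(G')\le\lambda(G)=\cc(G)$.
\end{proof}

The next lemma lifts solutions. This section needs only the case $U=V(G')$.

\begin{lemma}\label{lem:clique-lift}
Let $K\setminus D\subseteq U\subseteq V(G')$, and let $F'$ be a clique solution of $G[U]$ with $|F'|\le k$. One can compute in polynomial time a clique solution of $G[U\cup D]$ with at most $(1+1/d)|F'|$ edges.
\end{lemma}
\begin{proof}
Call a witness set of $F'$ in $G[U]$ \emph{small} if it has at most $d$ vertices. Every small witness set $W$ is adjacent to every $y\in D$. Indeed, suppose not. Then $W\subseteq X$, as $K$ is a clique. Since $y$ is unmarked, step (b) marked $2k+1$ vertices with no neighbor in $W$. One of them is untouched, and so forms a witness set that is not adjacent to $W$, a contradiction.

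Hence the small witness sets and the singletons $\{y\}$, $y\in D$, form a clique model in $G[U\cup D]$. A witness set that is not small spans at least $d$ edges of $F'$, so the model has at least
\[
|U|-|F'|-|F'|/d+|D|
\]
sets. The graph $G[U\cup D]$ is connected, because $G[U]$ is connected and every vertex of $D$ has a marked neighbor. Now apply Observation~\ref{obs:grow}.
\end{proof}

\thmclique*
\begin{proof}
If $n=|V(G)|\le(4k+1)^d$, return the input. Otherwise apply Reduction Rule~\ref{rr:pairs}. If it does not settle the instance, apply Marking Scheme~\ref{mark:clique} and return $(G',k)$. There are at most $(4k+1)^d<n$ sets $A$, so the exponent of the running time is independent of $\epsilon$, as it is for the lifting. The graph $G'$ has at most $8k+(2k+1)(4k+1)^d=\OO(k^{d+1})$ vertices. By Lemmas~\ref{lem:clique-opt} and~\ref{lem:clique-lift}, Observation~\ref{obs:ratio} applies with $a=1$ and $b=1+1/d\le1+\epsilon$.
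\end{proof}

\section{Lossy Kernel for \SPC}\label{sec:split}

We first express split solutions through clique solutions.

\begin{lemma}\label{lem:cover}
Let $G$ be connected. If $U$ is a vertex cover of $G$, then every clique solution of $G[U]$ is a split solution of $G$. Conversely, from a split solution $F$ of $G$ one can compute in polynomial time a connected vertex cover $U$ and a clique solution of $G[U]$ with at most $|F|$ edges.
\end{lemma}
\begin{proof}
The first claim holds because $V(G)\setminus U$ is independent. For the second, take a split partition of $G/F$ with $r\ge1$ witness sets on the clique side and $p$ on the independent side. Let $C$ be the union of the former; it is connected. From each of the latter remove one vertex at maximum distance from $C$ in $G$, and let $U$ be what remains of $V(G)$. The removed vertices are pairwise non-adjacent, so $U$ is a vertex cover.

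A shortest path from $u\in U\setminus C$ to $C$ stays in the witness set of $u$ until it reaches $C$. It avoids the removed vertex, since the distance to $C$ decreases along it. So $U$ is connected, and Observation~\ref{obs:grow} gives a clique solution of $G[U]$ with at most $|V(G)|-p-r\le|F|$ edges.
\end{proof}

\begin{observation}[see~\cite{CCFS14}]\label{obs:connect}
If a vertex cover of a connected graph induces $p\ge1$ components, it can be made connected in polynomial time by adding at most $p-1$ vertices.
\end{observation}
\begin{proof}
If $p\ge2$, take a shortest path among those joining two different components. Its inner vertices lie outside the cover, so there is exactly one. Add it and repeat.
\end{proof}

\begin{lemma}\label{lem:split-opt}
If $G'$ is a connected induced subgraph of a connected graph $G$, then $\spc(G')\le2\,\spc(G)$.
\end{lemma}
\begin{proof}
We may assume that $G'$ has an edge. By Lemma~\ref{lem:cover} and Observation~\ref{obs:grow}, $G$ has a vertex cover $U$ with $\lambda(G[U])\le\spc(G)$. The set $U'=U\cap V(G')$ is a vertex cover of $G'$, and $\lambda(G[U'])\le\spc(G)$ by Observation~\ref{obs:mono}. Let $G[U']$ have $p$ components. A clique model lies inside one component, so $p-1\le\lambda(G[U'])$. Add at most $p-1$ vertices to $U'$ to get a connected vertex cover $U''$ of $G'$. The same three statements give
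\[
\spc(G')\le\lambda(G[U''])\le\lambda(G[U'])+p-1\le2\,\spc(G).\qedhere
\]
\end{proof}

We now describe the kernel for a connected graph $G$. Disconnected graphs are treated at the end. Since $d>2/\epsilon$, we can fix a positive integer $c$ with $(1+1/d)(1+1/c)\le1+\epsilon/2$.

\begin{redrule}\label{rr:split}
Try all sets of at most $2c$ edges. If there is a split solution among them, a smallest one settles the instance. Otherwise greedily choose a maximal family of vertex-disjoint induced copies of $2K_2$, $C_4$ and $C_5$. If there are more than $2k$ copies, declare the instance settled.
\end{redrule}

The rule is correct because a split solution touches every copy. If the instance is not settled, let $S$ be the set of vertices of the copies. Then $|S|\le10k$, and $G-S$ has a partition into a clique $K$ and an independent set $I$. The vertex cover $S\cup K$ induces at most $|S|+1$ components.

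\begin{marking}\label{mark:split}
Using Observation~\ref{obs:connect}, mark at most $|S|$ vertices of $I$ that make $S\cup K$ connected. For each $s\in S$, also mark $2k+2$ neighbors of $s$ in $I$, or all of them if there are fewer. Let $J$ be the set of marked vertices. Apply Marking Scheme~\ref{mark:clique} to $G[S\cup J\cup K]$, with $X=S\cup J$ and with $k+1$ in place of $k$. Let $D$ and $G'$ be its outcome.
\end{marking}

The set $S\cup J\cup K$ is connected, as it contains a connected vertex cover of $G$. So $G'$ is connected by Lemma~\ref{lem:clique-opt}. Since $|X|=\OO(k^2)$, the graph $G'$ has at most $2|X|+(2k+3)(|X|+1)^d=\OO(k^{2d+1})$ vertices.

\begin{lemma}\label{lem:split-lift}
From a split solution $F'$ of $G'$ with $|F'|\le k$ one can compute in polynomial time a split solution $F$ of $G$ with $|F|\le(1+\epsilon/2)|F'|$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:cover} gives a connected vertex cover $U$ of $G'$ and a clique solution $F_0$ of $G[U]$ with $|F_0|\le|F'|$. We claim that $U\cup K$ is a vertex cover of $G$. An uncovered edge is not in $G'$ and has no end in $K$, so it joins some $s\in S\setminus U$ to $I\setminus J$. Then $s$ has $2k+2$ neighbors in $J$, and they all lie in $U$. Two of them are untouched by $F_0$ and form non-adjacent witness sets, a contradiction.

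At most one vertex of the clique $K\setminus D$ is missing from $U$. If there is one, add to $F_0$ an edge joining it to $U$, and add the vertex to $U$. Lemma~\ref{lem:clique-lift}, with $k+1$ in place of $k$, now gives a clique solution $F$ of $G[U\cup K]$ with $|F|\le(1+1/d)(|F'|+1)$. By the claim, $F$ is a split solution of $G$. Reduction Rule~\ref{rr:split} ensures that $2c<|F|\le2(|F'|+1)$. Hence $|F'|\ge c$, and $|F|\le(1+1/d)(1+1/c)|F'|\le(1+\epsilon/2)|F'|$.
\end{proof}

\thmsplit*
\begin{proof}
Let $G$ be connected. If Reduction Rule~\ref{rr:split} does not settle the instance, return $(G',k)$. By Lemmas~\ref{lem:split-opt} and~\ref{lem:split-lift}, Observation~\ref{obs:ratio} applies with $a=2$ and $b=1+\epsilon/2$.

Let $G$ be disconnected. We may assume that it has an edge, and we delete its isolated vertices, which affect no solution. Let $C$ be a largest component and $B$ a spanning forest of the other components. A split solution contracts all components but at most one to single vertices, so it has at least $|B|$ edges. Thus $|B|>k$ settles the instance. Otherwise at most $2k$ vertices lie outside $C$. If $|V(C)|\le k+1$, then $G$ is already small enough. If not, a solution with at most $k$ edges cannot contract $C$ to a vertex, so $\OPT(G,k)=\min\{|B|+\spc(C),k+1\}$. Adding $B$ to a $\beta$-approximate solution of $(C,k)$ therefore gives a $\beta$-approximate solution of $(G,k)$, and we use the kernel for $(C,k)$.

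For the approximation algorithm, run the kernel with parameter $k^*=\lceil(2+\epsilon)k\rceil$, solve the reduced instance by brute force, and lift. If $\spc(G)\le k$, the result has value at most $(2+\epsilon)\spc(G)\le k^*$, so its value equals its size.
\end{proof}

\section{Lower Bound for Approximating \SPC}\label{sec:hard}

We use two known results. The first is needed only for the last sentence of Theorem~\ref{thm:hard}.

\begin{proposition}[{\cite[Lemma~5.21 of the full version]{CCK17}}]\label{prop:dks}
Assume \textsf{Gap-ETH}, and let $g(q)=o(1)$. For no function $f$ is there an $f(q)n^{\OO(1)}$-time algorithm that, given $q$ and an $n$-vertex graph containing a $q$-clique, always finds $q$ vertices spanning at least $q^{-g(q)}\binom q2$ edges.
\end{proposition}

\begin{proposition}[\cite{NSS95}]\label{prop:hash}
In time $2^{\OO(t)}m^{\OO(1)}$ one can list $t$-colorings of an $m$-element set such that every $t$-element subset receives all $t$ colors in one of them.
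\end{proposition}

\noindent\textbf{Reduction Algorithm.} The input is a positive integer $\rho$ and a graph $H$ whose edges are colored with $1,\dots,t$, each color being used. Build a connected graph $G$ as follows.
\begin{itemize}
\item Take a clique $Z$ consisting of $6t$ \emph{spare} vertices and a set $Z_v$ of $\rho$ vertices for each $v\in V(H)$.
\item For each edge $e=uv$ of $H$, add a \emph{selector} $w_e$ adjacent to all of $Z\setminus(Z_u\cup Z_v)$. It has the color of $e$.
\item For each color $i$, add two \emph{terminals} $g_i$ and $s_i$, each adjacent to all selectors of color $i$. Make $\{s_1,\dots,s_t\}$ a clique, and attach one pendant vertex to every terminal.
\end{itemize}

\begin{lemma}\label{lem:complete}
If $Q\subseteq V(H)$ spans an edge $e_i$ of each color $i$, then $\spc(G)\le2t+\rho|Q|$.
\end{lemma}
\begin{proof}
Contract each path $g_iw_{e_i}s_i$ to a vertex, and contract $\bigcup_{v\in Q}Z_v$ into a spare vertex. The contracted paths are pairwise adjacent through the vertices $s_i$. Through their selectors, they are adjacent to everything that is left of $Z$. The other selectors and the pendant vertices form an independent set.
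\end{proof}

\begin{lemma}\label{lem:sound}
Let $0<\delta<1$. From a split solution of $G$ with at most $(5-\delta)t/2$ edges one can compute in polynomial time a set of at most $t/\rho$ vertices of $H$ that spans at least $\delta t$ edges.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:cover} gives a connected vertex cover $U$ and a clique solution $F$ of $G[U]$ with $|F|\le(5-\delta)t/2$. The set $U$ misses at most one vertex of $Z$. It contains every terminal, since otherwise the pendant neighbor of that terminal would be isolated in $G[U]$.

Let $R$ consist of $Z$ and the selectors, so that all neighbors of a vertex of $Z$ lie in $R$. Fewer than $5t$ vertices are touched, so some $z^*\in Z\cap U$ is untouched. Every witness set contains $z^*$ or a neighbor of $z^*$, and hence meets $R$. There are at least $|U|-|F|$ witness sets, and $U$ contains $2t$ terminals. Summing over the witness sets, we get
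\begin{equation}\label{eq:count}
\sum_W\bigl(|W\cap R|-1\bigr)\;\le\;(|U|-2t)-(|U|-|F|)\;\le\;\frac{(1-\delta)t}{2}.
\end{equation}
Call a vertex of $U\cap R$ \emph{lonely} if its witness set contains no other vertex of $R$. All terms of the sum are non-negative, and $j\le2(j-1)$ for $j\ge2$. So at most $(1-\delta)t$ vertices of $U\cap R$ are not lonely.

Let $Q$ be the set of ends of those edges of $H$ whose selectors are lonely. The witness set of $g_i$ is connected and meets $R$, so it contains a selector of color $i$. At least $\delta t$ of these $t$ selectors are lonely, so $Q$ spans at least $\delta t$ edges.

If $w_{uv}$ is lonely, then no $z\in Z_u\cup Z_v$ is lonely. Otherwise $\{z\}$ would be a witness set, and the witness set of $w_{uv}$ contains no neighbor of $z$. Allowing for one vertex of $Z$ outside $U$, we obtain $\rho|Q|\le\lfloor(1-\delta)t\rfloor+1\le t$.
\end{proof}

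\thmhard*
\begin{proof}
Let $H$ contain a $q$-clique, and put $t=\binom q2$. If $\delta t<q$, then $q$ is bounded by a constant and we find the clique by brute force. Otherwise put $\rho=\lfloor\delta t/q\rfloor\ge\delta t/(2q)$ and $k=2t+\rho q\le(2+\delta)t$. For each coloring of $E(H)$ from Proposition~\ref{prop:hash} that uses all colors, build $G$ and run the approximation algorithm on $(G,k)$. In some coloring the clique receives all colors. By Lemma~\ref{lem:complete}, that run returns a split solution of size at most
\[
\bigl(\tfrac54-\delta\bigr)(2+\delta)t\le(5-\delta)t/2 .
\]
Take any run that returns such a solution. Lemma~\ref{lem:sound} gives a set $Q$ with $|Q|\le2q/\delta$ that spans at least $\delta t$ edges. If $|Q|\le q$, pad it to size $q$. Otherwise a random $q$-subset of $Q$ spans each of these edges with probability at least $q(q-1)/|Q|^2\ge\delta^2/8$. So by trying all $q$-subsets of $Q$ we find one that spans at least $\delta^3t/8$ edges. The total time is $f(q)n^{\OO(1)}$.

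The last sentence of the theorem follows from Proposition~\ref{prop:dks} with $g(q)=\log(8/\delta^3)/\log q$. Larger values of $\delta$ are covered by the case $\delta=1/4$.
\end{proof}

\section{No \FPT{} Approximation for \CHC}\label{sec:chordal}

\begin{proposition}[\cite{KLM18}]\label{prop:setcover}
Unless $\FPT=\textsf{W[1]}$, there is no computable function $\gamma$ for which an \FPT{} algorithm, given $k$ and a \textsc{Set Cover} instance having a cover of size at most $k$, always finds a cover of size at most $\gamma(k)\cdot k$.
\end{proposition}

\noindent\textbf{Reduction Algorithm.} Let $\mathcal S$ be a family of $m$ sets whose union is the universe. Take a clique on $\mathcal S\cup\{g\}$, where $g$ is a new vertex. For each element $u$, add $m$ disjoint \emph{gadgets}. A gadget is a new edge $xy$, where $x$ is also adjacent to $g$, and $y$ is also adjacent to all sets containing $u$. Call the resulting graph $G$.

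\begin{lemma}\label{lem:chordal}
A cover with $k$ sets gives a chordal solution of $G$ with $k$ edges. From a chordal solution $F$ one can compute in polynomial time a cover with at most $|F|$ sets.
\end{lemma}
\begin{proof}
Contract the sets of a cover into $g$. Every $y$ becomes adjacent to $g$, so the neighborhood of every $x$ is a clique. Once the vertices $x$ are deleted, the neighborhood of every $y$ is a clique. Deleting these too leaves a clique. A vertex whose neighborhood is a clique lies on no induced cycle of length at least four, so the contracted graph is chordal.

Conversely, if $|F|\ge m$, return $\mathcal S$. Otherwise every element $u$ has an untouched gadget $xy$, because an edge meets at most one gadget. Let $W$ be the witness set of $g$, and let $W'$ be that of some set containing $u$. If no set containing $u$ lies in $W$, then $W,\{x\},\{y\},W'$ is an induced $4$-cycle in $G/F$. Hence $W\cap\mathcal S$ is a cover, and it has at most $|W|-1\le|F|$ sets.
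\end{proof}

\thmchordal*
\begin{proof}
By Lemma~\ref{lem:chordal}, such an algorithm would approximate \textsc{Set Cover} with the same ratio, contrary to Proposition~\ref{prop:setcover}.
\end{proof}

\section{Conclusion}

Passing from a connected graph to a connected induced subgraph never increases the cost of contracting to a clique, and at most doubles the cost of contracting to a split graph. Neither fact depends on which vertices are deleted. A marking scheme for these problems therefore only has to keep the graph connected and allow solutions to be lifted. Our arguments do not narrow the gap between the ratios $5/4$ and $2$ for \SPC. Gunda et al.~\cite{GJLST} conjecture that $5/4$ can be achieved in \FPT{} time.

\end{document}
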